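\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\Newt}{\mathrm{Newt}}\newcommand{\Ch}{\mathrm{Ch}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mainlem}[lem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[lem]{Example}

\begin{document}

\noind{\Large\bf The Covering Radius of the Secondary Polytope}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
We prove that the lattice translates of the secondary polytope of any
set of lattice points cover its affine span. For a set of normalized
volume $V$ and codimension $c$, the covering radius is moreover at most
$1/c+4/\sqrt V+2c/V$, whatever the dimension. Together these bounds
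give the largest possible covering radius up to an absolute constant
for all $c$ and $V$, and asymptotically when $V/c^2\to\infty$.}

\section*{Introduction}

The problem treated here is to round a real solution of a linear system
to an integral one, with an error controlled by the volume of the convex
hull of the columns.

Let $A=\{a_1,\dots,a_n\}$ be a set of distinct points which affinely
generate $\Z^d$, with $d\ge1$. We write $P$ for its convex hull,
$V:=d!\,\mathrm{vol}(P)$ for its {\it normalized volume} and
$c:=n-d-1$ for its {\it codimension}. We assume that $c\ge1$. One always
has $V\ge c+1$. Put $\hat a_j:=(1,a_j)$, let $\hat A$ be the matrix with
these columns, and let
\[
\Lambda:=\{u\in\Z^n:\hat Au=0\}
\]
be the {\it lattice of relations}. Its rank is $c$.

For $d=1$ and $A\subseteq[0,V]$ we are in the setting of the Frobenius
problem. Erd\H os and Graham \cite{EG72} asked whether, for fixed $c$, the
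largest Frobenius number of such a set is asymptotic to $V^2/c$. This was
proved by Dixmier \cite{Dix}, and Lev \cite{Lev} obtained the
corresponding results for sumsets. Kannan \cite{Kan} expressed the
Frobenius number through the covering radius of a simplex. For general
$d$, Khovanskii \cite{Kho} showed that the semigroup spanned by the
$\hat a_j$ contains all lattice points of a translate of its cone.
Effective statements of this kind are found in \cite{AH} and \cite{GSW}.
They depend on the minors of $\hat A$, and do not show a saving like
the factor $1/c$.

We study the question for a polytope canonically attached to $A$. For a
triangulation $\mathcal T$ of $P$ with vertices in $A$, let
$\varphi_{\mathcal T}\in\Z^n$ be the vector whose $j$-th coordinate is
the total normalized volume of the simplices having $a_j$ as a vertex.
The convex hull $\Sigma$ of these vectors is the {\it secondary
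polytope} of Gelfand, Kapranov and Zelevinsky \cite{GKZ}. Its affine
span is a translate of $\Lambda_\R$. Its {\it covering radius} $\mu(A)$
is the least $\mu$ such that every translate of $\mu\Sigma$ inside
$\Lambda_\R$ meets $\Lambda$.

\begin{theorem}
We have $\mu(A)\le1$.
\end{theorem}

Equality holds in codimension one, and also for the vertices of the
octahedron (Example \ref{ex:oct}). When both $c$ and $V/c$ are large,
a small copy of $\Sigma$ already covers.

\begin{theorem}
We have
\[
\mu(A)\le\frac1c+\frac4{\sqrt V}+\frac{2c}V .
\]
On the other hand, for all integers $c\ge1$ and $V\ge c+1$ there is a set
$A$ of codimension $c$ and volume $V$ with
$\mu(A)\ge\max\{1/c,\;c/(2V)\}$.
\end{theorem}

The two bounds differ by a factor less than $11$, and their ratio tends
to $1$ as $V/c^2\to\infty$.

We know of no earlier work on $\mu(A)$, and the closest estimates come
from the flatness theorems. The lattice width of $\Sigma$ is at least
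$c$, being the normalized volume of a set of codimension $c-1$. The
theorem of Reis and Rothvoss \cite{RR} thus bounds $\mu(A)$ by
$O(\log^3(2c))$, and a linear flatness bound (see \cite{Flat}) gives
$O(1)$. This argument yields neither the constant in Theorem 1 nor the
decay in Theorem 2.

The arithmetic meaning of these results is as follows. Put
\[
\varepsilon:=\min\{1,\ 1/c+4/\sqrt V+2c/V\}.
\]
For $w\in\R^n$, let $V(w)$ be $(d+1)!$ times the volume of the convex
hull of the points $(a_j,w_j)\in\R^{d+1}$.

\begin{theorem}\
\begin{itemize}
\item[i)] Let $x\in\R^n$ with $\hat Ax\in\Z^{d+1}$. There is a single
$z\in\Z^n$ with $\hat Az=\hat Ax$ such that
$|w\cdot(z-x)|\le\varepsilon V(w)$ for all $w\in\R^n$.
\item[ii)] Let $g$ be the centroid of $P$ and
$\kappa:=(d+1)\,\varepsilon V$. For each integer $k\ge\kappa$, every
lattice point of $\kappa g+(k-\kappa)P$ is a sum of $k$ elements of $A$.
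\end{itemize}
\end{theorem}

For $d=1$, part ii) bounds the Frobenius number by
$V^2/c+4V^{3/2}+2cV$. This is the Erd\H os--Graham asymptotic, with a
larger error term than Dixmier's.

Let us state the limits of these results. As far as we know, the
extremal problem solved in Theorem 2 has not been posed in print. The
main conjectures in its vicinity say that the toric ideal of $A$ is
generated in degree at most $V$, and that its regularity is at most
$V-c+1$; see \cite{Stu}, \cite{EG84} and, for the present state,
\cite{CH}. We do not prove them. They require control near the boundary
of $kP$, which Theorem 3 does not give.

The proofs take place on the projective toric variety $X$ of $A$. We
first show that a Laurent polynomial has a Newton polytope of small
covering radius if many of its branches pass through the identity in
sufficiently spread directions. The computation in a modular group
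algebra used there goes back to Olson \cite{Ols} and to Alon, Linial and
Meshulam \cite{ALM}. The principle that a log canonical divisor through a
point produces sections is the usual one in the study of adjoint linear
systems \cite{Laz}. We obtain the required polynomials as norms over the
finite linear sections of $X$. Castelnuovo's method for bounding Hilbert
functions from below then supplies enough directions.

Section 1 contains the covering criterion. In Section 2 we construct the
norms and prove Theorem 1. Theorems 2 and 3 are proved in Section 3.

\setcounter{section}{-1}
\section{Notations and Conventions}

Products and quotients of vectors are taken coordinatewise, and a dot
denotes the standard pairing. A linear form is identified with its vector
of coefficients. We write $\Newt(f)$ for the Newton polytope of a Laurent
polynomial $f$.

Let $T_A\subseteq(\C^*)^n$ be the torus of the points
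$(t^{\hat a_1},\dots,t^{\hat a_n})$ with $t\in(\C^*)^{d+1}$. Its Lie
algebra is $\Lambda_\C^\perp$, and $(\C^*)^n/T_A$ has character lattice
$\Lambda$. Let $X^\circ$ be the image of $T_A$ in $\PP^{n-1}$ and $X$ its
closure. The variety $X$ is irreducible, of dimension $d$, codimension
$c$ and degree $V$. It spans $\PP^{n-1}$, since the $a_j$ are distinct.

We denote by $\Ch(\theta_0,\dots,\theta_d)$ the Chow form of $X$, a
polynomial over $\Q$ in the coefficients of $d+1$ linear forms. We use
the theorem of Kapranov, Sturmfels and Zelevinsky \cite{KSZ},
\cite[Chapter 8]{GKZ} in the following form: {\it every monomial
$z^\varphi$ occurring in $\Ch(z\theta_0,\dots,z\theta_d)$ has
$\varphi\in\Sigma$.}

A basis of $\Lambda$ identifies $\Q[\Lambda]$ with
$\Q[y_1^{\pm1},\dots,y_c^{\pm1}]$. The {\it initial form} of a nonzero
$f\in\Q[\Lambda]$ is the lowest homogeneous part of its expansion in
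$t_i:=y_i-1$. It is an element of the symmetric algebra of $\Lambda_\C$,
and it can also be computed in the coordinates $\log y_i$.

\section{A Covering Criterion for Newton Polytopes}

Let $h\in\Z[t_1,\dots,t_c]$ be nonzero with $h(0)=0$. Its {\it log
canonical threshold} $\mathrm{lct}(h)$ is the supremum of the $s$ for
which $|h|^{-2s}$ is integrable near $0\in\C^c$. For a prime $p$, let
$\nu(p)$ be the largest $m$ such that $h^m\notin(p,t_1^p,\dots,t_c^p)$.
Then
\begin{equation}\label{eq:fpt}
\lim_{p\to\infty}\nu(p)/p=\mathrm{lct}(h).
\end{equation}
Indeed, the $F$-pure threshold of $h$ modulo $p$ lies between $\nu(p)/p$
and $(\nu(p)+1)/p$, and it tends to $\mathrm{lct}(h)$ by the results of
Hara and Yoshida. See \cite{HY} and \cite[Sections 1 and 3]{MTW}.

\begin{prop}\label{prop:cover}
Let $f\in\Q[\Lambda]$ be nonzero and let $B$ be a positive integer.
Suppose that the initial form of $f$ is a product of $cB$ elements of
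$\Lambda_\C$, and that each subspace $W\subseteq\Lambda_\C$ contains at
most $B\dim W$ of them, counted with multiplicity. Then
\[
\tfrac1B\,\Newt(f)+\Lambda=\Lambda_\R .
\]
\end{prop}

\begin{proof}
We identify $\Lambda$ with $\Z^c$. After multiplying by a monomial and an
integer, we have $f\in\Z[y]$. Its initial form $h$ lies in $\Z[t]$.

By the matroid partition theorem \cite{Edm}, the hypothesis says that
the factors of $h$ can be divided into $B$ bases. Thus
$h=h_1\cdots h_B$, where each $h_k$ is a product of $c$ independent
linear forms. For $s<1/B$ each $|h_k|^{-2sB}$ is locally integrable, and
by H\"older's inequality so is $|h|^{-2s}$. Hence
$\mathrm{lct}(h)\ge1/B$.

Let $p$ be a large prime and $m:=\nu(p)$. There is a monomial $t^\alpha$
with all $\alpha_i<p$ whose coefficient $\gamma$ in $h^m$ is nonzero
modulo $p$. Its degree is $mcB$, so that
\[
e:=\sum_i(p-1-\alpha_i)=c(p-1)-mcB\ge0 .
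\]
Together with (\ref{eq:fpt}), this gives $m/p\to1/B$ and $e/p\to0$.

Consider $F:=f^m\prod_it_i^{\,p-1-\alpha_i}$ in the ring
\[
\F_p[t]/(t_1^p,\dots,t_c^p)=\F_p[\Lambda/p\Lambda].
\]
All terms of $F$ have degree at least $c(p-1)$ in $t$. The only such
monomial which is nonzero in this ring is $(t_1\cdots t_c)^{p-1}$.
Therefore the image of $F$ is
\[
\gamma\prod_i(y_i-1)^{p-1}=\gamma\prod_i(1+y_i+\cdots+y_i^{p-1}).
\]
So the exponents of $F$, as a polynomial in $y$, represent every class of
$\Lambda/p\Lambda$. They lie in $m\,\Newt(f)+[0,e]^c$, whence
\[
\tfrac1p\Lambda\subseteq\tfrac mp\,\Newt(f)+[0,e/p]^c+\Lambda .
\]
Letting $p\to\infty$ we find that $\frac1B\Newt(f)+\Lambda$ is dense in
$\Lambda_\R$. This set is also closed.
\end{proof}

\section{The Covering Theorem}

Let $\Theta=\{\theta_1=\cdots=\theta_d=0\}$ be a linear subspace of
$\PP^{n-1}$ of dimension $c$. We call it {\it transversal} if it meets
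$X$ transversally in $V$ points of $X^\circ$. This holds for a general
$\Theta$. For $z\in(\C^*)^n$ near $1$ we can then write
\begin{equation}\label{eq:chow}
\Ch(zu,z\theta_1,\dots,z\theta_d)=\prod_{i=1}^V u\cdot q_i(z),
\end{equation}
where the vectors $q_i(z)$ are holomorphic in $z$ and represent the
points of $\Theta\cap zX$. For a form $G$ in $n$ variables we define
the {\it norm}
\[
f_{\Theta,G}(z):=\prod_{i=1}^VG(q_i(z)).
\]

\begin{lem}\label{lem:newton}
If the $\theta_k$ and $G$ have rational coefficients and $\deg G=\delta$,
then $f_{\Theta,G}$ is a polynomial in $\Q[z]$ with exponents in
$\delta\Sigma$.
\end{lem}

\begin{proof}
The left side of (\ref{eq:chow}) is a polynomial $C(u)$ over
$K:=\Q(z)$ which splits into linear factors over $\overline K$. The
vectors $q_i$ are unique up to order and up to scalars with product $1$.
Hence $f:=\prod_iG(q_i)$ does not depend on the factorization. It is
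Galois invariant, and so it lies in $K$.

Let $v$ be a real valuation of $K$, trivial on $\Q$ and extended to
$\overline K$. The valuation of a vector, or of a polynomial in $u$, is
the least valuation of its coefficients. By Gauss's lemma,
\[
v(f)\ge\delta\sum_iv(q_i)=\delta\,v(C).
\]
The coefficients of $C$ lie in $\Q[z]$ and have their exponents in
$\Sigma$. Taking for $v$ the order along an irreducible polynomial, we
get $f\in\Q[z]$. Taking the monomial valuation of weight $w\in\Z^n$, we
get $w\cdot\varphi\ge\delta\min_{x\in\Sigma}w\cdot x$ for each exponent
$\varphi$ of $f$. As $w$ is arbitrary, $\varphi\in\delta\Sigma$.
\end{proof}

In particular the exponents of $f_{\Theta,G}$ are congruent modulo
$\Lambda$. Dividing by a monomial, we regard it as an element of
$\Q[\Lambda]$.

We now compute its initial form. Let $q\in T_A$ represent a point of
$\Theta\cap X$ at which $G$ vanishes. The linear forms which vanish on
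the tangent space of $T_A$ at $q$ are the $\eta/q$ with
$\eta\in\Lambda_\C$. By transversality, the space of linear forms
vanishing at $q$ is the direct sum of this space and the span of the
$\theta_k$. By Euler's identity $dG(q)$ vanishes at $q$. So there is a
unique $\eta\in\Lambda_\C$ with
\[
dG(q)\equiv\eta/q\pmod{\theta_1,\dots,\theta_d}.
\]
We call it the {\it covector} of the pair $(\Theta,G)$ at $q$. Changing
the representative $q$ multiplies it by a nonzero scalar.

\begin{lem}\label{lem:covector}
Suppose that $G$ vanishes at $q=q_i(1)$, with covector $\eta$. Then for
$\xi\in\C^n$ we have
\[
\frac d{ds}\Big|_{s=0}G\big(q_i(e^{s\xi})\big)=\eta\cdot\xi .
\]
Consequently, if all covectors of $(\Theta,G)$ are nonzero, their product
is the initial form of $f_{\Theta,G}$ up to a scalar.
\end{lem}

\begin{proof}
Write $q_i(e^{s\xi})=e^{s\xi}x(s)$ with $x(s)\in T_A$. The derivative at
$0$ is $q'=\xi q+x'(0)$, and it is annihilated by all the $\theta_k$.
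Hence $dG(q)\cdot q'=(\eta/q)\cdot q'=\eta\cdot\xi$.
\end{proof}

The covectors of a single pair may be far from independent. We remedy
this by multiplying many norms together.

Let $\delta,m$ be positive integers and $U\subseteq\Lambda_\C$ a nonzero
subspace. We say that $(\delta,m,U)$ is {\it realizable} if the following
holds. For each finite family of subspaces of $\Lambda_\C$, none of which
contains $U$, there are a transversal $\Theta$ and a form $G$ of degree
$\delta$, both defined over $\Q$, such that $G$ vanishes at exactly $m$
points of $\Theta\cap X$ and none of the $m$ covectors lies in a member
of the family.

\begin{mainlem}\label{main}
Let $(\delta_r,m_r,U_r)$ be realizable, with $\dim U_r\ge c-r+1$, for
$r=1,\dots,c$. Then
\[
\mu(A)\le\sum_{r=1}^c\frac{\delta_r}{m_r}.
\]
\end{mainlem}

\begin{proof}
Fix a common multiple $B\ge cV$ of the $m_r$. For each $r$ we choose
$B/m_r$ pairs $(\Theta,G)$ realizing the $r$-th triple, and say that they
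have type $r$. We choose all the pairs one after another. The covectors
of a new pair of type $r$ are required to avoid each subspace which does
not contain $U_r$ and which either is one of the $U_s$, or is spanned by
a possibly empty set of covectors of earlier pairs. These are finitely
many subspaces, and they include $0$.

Let $f\in\Q[\Lambda]$ be the product of the norms of the chosen pairs. By
Lemma \ref{lem:newton}, $\frac1B\Newt(f)$ lies in a translate of
$(\sum_r\delta_r/m_r)\,\Sigma$. By Lemma \ref{lem:covector}, the initial
form of $f$ is the product of $cB$ covectors, $B$ of each type. It
remains to verify the hypothesis of Proposition \ref{prop:cover} for a
subspace $W$ of dimension $k$ with $0<k<c$.

Call a type $r$ {\it inner} if $U_r\subseteq W$. This implies
$r\ge c-k+1$, so there are at most $k$ inner types.

If there are exactly $k$, then $W=U_{c-k+1}$. The covectors of the other
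types avoid this subspace, and so $W$ contains at most $kB$ covectors.

Otherwise the inner types contribute at most $(k-1)B$ covectors. Suppose
that a pair of another type $r$ has a covector in $W$. The earlier
covectors lying in $W$ span a subspace which does not contain $U_r$.
The new covector lies outside this span, and enlarges it. This can happen
for at most $k$ pairs, which together have at most $kV\le B$ covectors.
Again the total is at most $kB$.
\end{proof}

\begin{lem}\label{lem:hyperplane}
The triple $(1,c,\Lambda_\C)$ is realizable.
\end{lem}

\begin{proof}
By the general position theorem \cite[Chapter III]{ACGH}, applied to a
general curve section of $X$, any $c+1$ points of a general section
$\Theta\cap X$ span $\Theta$. So the rational map which sends $c+1$
points of $X$ to their span dominates the Grassmannian. Hence general
points $q_0,\dots,q_c\in T_A$ span a transversal $\Theta$ with this
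property. They may be taken rational, since the rational points of $T_A$
are Zariski dense.

Let $G$ be a rational linear form which vanishes at $q_1,\dots,q_c$ and
not at $q_0$. It vanishes at no other point of $\Theta\cap X$. Let $\eta$
be the covector at $q_1$. The linear form $\eta/q_1$ agrees with $G$ on
$\Theta$. Therefore $\eta\ne0$ and
\begin{equation}\label{eq:eta}
\eta\cdot(q_l/q_1)=0\qquad(l=2,\dots,c).
\end{equation}

Fix a hyperplane $W$ of $\Lambda_\C$. Since $T_A$ spans $\C^n$, the
functionals defined by $c-1$ general points of $T_A$ form a basis of
$W^*$. Thus for general $q_l$ the equations (\ref{eq:eta}) have no
nonzero solution in $W$, and $\eta\notin W$. The same applies to the
covectors at $q_2,\dots,q_c$, and to finitely many hyperplanes at once.
\end{proof}

Theorem 1 now follows from Main Lemma \ref{main}, on taking this triple
for every $r$.

\begin{exmp}\label{ex:oct}
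If $c=1$, then $\Sigma$ is a segment whose endpoints differ by a
generator of $\Lambda$, and $\mu(A)=1$.

Let next $A=\{\pm e_1,\pm e_2,\pm e_3\}$, in the affine lattice which
these points generate. Here $c=2$, $V=4$ and
\[
\Lambda=\{(r,r,s,s,t,t)\in\Z^6:r+s+t=0\}.
\]
There are three triangulations, with vectors $(4,4,2,2,2,2)$,
$(2,2,4,4,2,2)$ and $(2,2,2,2,4,4)$. So $\Sigma$ is twice a unimodular
triangle. A unimodular triangle has covering radius $2$, and again
$\mu(A)=1$.
\end{exmp}

\section{Improved Bounds for Large Volume}

We now replace hyperplanes through $c$ points of $\Theta\cap X$ by
hypersurfaces through all $V$ points. For $1\le r\le c$ we define
integers $h_r(\delta)$ by
\[
\sum_{\delta\ge0}h_r(\delta)\,x^\delta=\frac{1+(c-r)x}{(1-x)^{r+1}} .
\]
The first assertion of the next lemma is classical.

\begin{lem}\label{lem:hilbert}
An irreducible variety $Y$ of dimension $r\ge1$ which spans $\PP^c$ has
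Hilbert function $H_Y\ge h_r$. Moreover
\[
h_r(\delta)>\tfrac14\,(r-1)\,c\,\delta(\delta-1).
\]
\end{lem}

\begin{proof}
For a general hyperplane section $Y_1$ we have
$H_Y(\delta)-H_Y(\delta-1)\ge H_{Y_1}(\delta)$. After $r$ general
sections we reach a finite set which spans $\PP^{c-r}$. Its Hilbert
function is $1$ in degree $0$, and at least $c-r+1$ in positive degrees.
Summing $r$ times gives the first assertion.

The generating function of $h_{i+1}-h_i$ is $(c-i)x^2/(1-x)^{i+2}$. So
$h_{i+1}(\delta)-h_i(\delta)\ge(c-i)\binom\delta2$ for $1\le i<c$.
The second assertion follows, since $h_1(\delta)>0$ and
$\sum_{i=1}^{r-1}(c-i)\ge(r-1)c/2$.
\end{proof}

\begin{lem}\label{lem:high}
Let $2\le r\le c$ and suppose that $h_r(\delta)>V$. Then $(\delta,V,U)$
is realizable for some subspace $U$ with $\dim U\ge c-r+1$.
\end{lem}

\begin{proof}
For a transversal $\Theta$, let $I(\Theta)$ be the space of forms of
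degree $\delta$ which vanish on $\Theta\cap X$. Let $\Omega$ be the dense
open subset of the Grassmannian where $\Theta$ is transversal and
$\dim I(\Theta)$ is minimal. The spaces $I(\Theta)$ form a vector bundle
$E$ over $\Omega$. It is defined over $\Q$, and its rational points are
Zariski dense.

Let $E'$ be the variety of triples $(\Theta,G,q)$ with $(\Theta,G)\in E$
and $q\in\Theta\cap X$. It is finite over $E$. It is also irreducible,
being a vector bundle over an open subset of a Grassmann bundle over
$X^\circ$. If we normalize the first coordinate of $q$ to be $1$, the
covector defines a morphism $E'\to\Lambda_\C$. Let $U$ be the linear span
of its image.

If a subspace $W$ does not contain $U$, its preimage in $E'$ is a proper
closed subset. So is the image of this preimage in $E$. Hence
$(\delta,V,U)$ is realizable as soon as $U\ne0$, and we only have to
bound $\dim U$.

Suppose that $\dim U\le c-r$. Let $U^\perp\subseteq\C^n$ be the
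annihilator of $U$, and $T'$ the Zariski closure of $\exp(U^\perp)$ in
$(\C^*)^n$. This is a torus containing $T_A$, and
$r':=\dim T'/T_A\ge r$. Choose an intermediate torus $T''$ with
$\dim T''/T_A=r$. Let $X\subseteq X''\subseteq X'$ be the closures in
$\PP^{n-1}$ of the images of these three tori. By Bertini's theorem we
can fix $\Theta\in\Omega$ such that $Y':=\Theta\cap X'$ and
$Y'':=\Theta\cap X''$ are irreducible of dimensions $r'$ and $r$, and
$Y''$ spans $\Theta$.

We claim that every form in $I(\Theta)$ vanishes on $Y'$. For $z$ near
$1$, let $I_z$ be the space of forms of degree $\delta$ which vanish on
$\Theta\cap zX$. The substitution $G(x)\mapsto G(zx)$ identifies $I_z$
with $I(z^{-1}\Theta)$, and $z^{-1}\Theta\in\Omega$. So the $I_z$ form a
holomorphic vector bundle. The covectors of the pair
$(z^{-1}\Theta,G(zx))$ lie in $U$. Applying Lemma \ref{lem:covector} to
this pair, we obtain
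\begin{equation}\label{eq:flat}
\frac d{ds}\Big|_{s=0}G\big(q_i(ze^{s\xi})\big)=0
\qquad(G\in I_z,\ \xi\in U^\perp,\ 1\le i\le V).
\end{equation}
Let $\xi\in U^\perp$, and let $G_s\in I_{e^{s\xi}}$ depend
holomorphically on $s$. We differentiate the identities
$G_s(q_i(e^{s\xi}))=0$. By (\ref{eq:flat}), the result is that
$dG_s/ds\in I_{e^{s\xi}}$. Since this holds for every section, the
subspace $I_{e^{s\xi}}$ does not depend on $s$.

Thus the forms in $I(\Theta)$ vanish at the points $q_1(e^\xi)$, for all
small $\xi\in U^\perp$. These points lie in $Y'$. Their classes in
$T'/T_A$ are those of the $e^\xi$, which are Zariski dense in this torus
of dimension $r'$. So the points are Zariski dense in $Y'$, and the claim
follows.

The space $I(\Theta)$ has codimension at most $V$ among all forms of
degree $\delta$, and its elements vanish on $Y''$. Therefore
$H_{Y''}(\delta)\le V<h_r(\delta)$. This contradicts Lemma
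\ref{lem:hilbert}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem 2]
For $2\le r\le c$ put
\[
\delta_r:=\left\lceil1+2\sqrt{\frac V{(r-1)c}}\,\right\rceil .
\]
Then $h_r(\delta_r)>V$ by Lemma \ref{lem:hilbert}. We apply Main Lemma
\ref{main}, with the triple of Lemma \ref{lem:hyperplane} for $r=1$ and
those of Lemma \ref{lem:high} for $r\ge2$. This gives
\[
\mu(A)\le\frac1c+\frac1V\sum_{r=2}^c\delta_r .
\]
Finally
\[
\sum_{r=2}^c\delta_r\le2(c-1)+2\sqrt{V/c}\,\sum_{i=1}^{c-1}i^{-1/2}
\le2c+4\sqrt V .\qedhere
\]
\end{proof}

The lower bound in Theorem 2 is given by the following sets.

\begin{exmp}
Let $A=\{0,1,\dots,c,V\}\subseteq\Z$ with $V\ge c+1$. Its codimension is
$c$ and its volume is $V$.

The last coordinate ranges over $[V-c,V]$ on $\Sigma$. It is integral on
$\Lambda$, and not identically zero there. Hence $\mu(A)\ge1/c$.

On $\Sigma$, the first coordinate is at least $1$ and the sum of all
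coordinates is $2V$. So the $c$ middle coordinates are nonnegative, with
sum at most $V+c-1$. The projection to these coordinates maps
$\Lambda_\R$ onto $\R^c$, and $\Lambda$ into $\Z^c$. The standard simplex
has covering radius $c$ with respect to $\Z^c$. Therefore
\[
\mu(A)\ge\frac c{V+c-1}\ge\frac c{2V}.
\]
\end{exmp}

\begin{proof}[Proof of Theorem 3]
The vectors $\hat a_j$ generate $\Z^{d+1}$. So for $b\in\Z^{d+1}$ the
fiber $\{x\in\R^n:\hat Ax=b\}$ is an integral translate of $\Lambda_\R$.
By Theorems 1 and 2, each translate of $\varepsilon\Sigma$ in this fiber
contains an integral point.

Given $w\in\R^n$ and a triangulation $\mathcal T$, let $g_{w,\mathcal T}$
be the function on $P$ which is affine on each simplex and takes the
value $w_j$ at each vertex $a_j$. Integrating over each simplex, we get
\begin{equation}\label{eq:int}
w\cdot\varphi_{\mathcal T}=(d+1)!\int_Pg_{w,\mathcal T}.
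\end{equation}
The graph of $g_{w,\mathcal T}$ lies in the convex hull of the points
$(a_j,w_j)$. So any two values of $w$ on $\Sigma$ differ by at most
$V(w)$. Part i) follows by taking for $z$ an integral point of
$x+\varepsilon(\Sigma-\varphi)$, for any $\varphi\in\Sigma$.

Applied to affine functions, (\ref{eq:int}) shows that
$\hat A\varphi=(d+1)V\,(1,g)$ for all $\varphi\in\Sigma$. Let $a$ be a
lattice point of $\kappa g+(k-\kappa)P$. We can write
$(k,a)=\kappa(1,g)+\hat Ay$ with $y\in\R^n_{\ge0}$. Then
$y+\varepsilon\Sigma$ consists of nonnegative solutions of
$\hat Ax=(k,a)$. One of them is integral, which proves part ii).
\end{proof}

\end{document}
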